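# Equation of state at all temperatures of one-dimensional liquids in Bose-Bose mixtures near collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the pressure of the one-dimensional attractive Bose-Bose mixture from its many-body Hamiltonian, in the thermodynamic limit. Near the mean-field collapse, where $\varepsilon=(g-|g_{12}|)/(g+|g_{12}|)$ is small, we obtain a closed formula and prove that its scaled error vanishes with $\varepsilon$, uniformly from zero to infinite temperature. In this limit the liquid has no critical temperature. It coexists with a vapor at every $T$ and becomes denser on heating. At high temperature we reduce the equation of state, for any $|g_{12}|<g$, to a single eigenvalue problem. This shows that the hot vapor is not an ideal gas and that the liquid-vapor crossover remains exponentially narrow in $\varepsilon^{-1/2}$.

## I. INTRODUCTION

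An ordinary liquid heated in a closed vessel expands, while its vapor thickens. At the critical point the two become identical.

Ultracold Bose-Bose mixtures form liquids that owe their existence to fluctuations [1,2]. In one dimension (1D), the zero-point energy of the spin mode supplies an attraction that balances a weak mean-field repulsion [3,4]. Since heating also produces fluctuations, it is not obvious that it should destroy such a liquid.

Thermal effects were first studied for a uniform liquid at zero pressure [5,6]. De Rosi, Astrakharchik and Massignan [7] treated the 1D case with the full Bogoliubov (BG) spectrum. They found that the equilibrium density decreases with temperature and meets the spinodal at a temperature $T_c$, above which they identify the system as a gas. More recently, Van Loock, Ahmed-Braun and Tempere [8] described thermal fragmentation with an ideal gas of ground-state droplets. Neither approach treats the liquid together with an interacting, degenerate vapor.

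In three dimensions, He, Gao and Yu [9] obtained coexistence with a vapor from the Popov and Hartree-Fock approximations, with coexistence lines that never end. Path-integral simulations by Spada, Pilati and Giorgini [10], for $|g_{12}|>g$, found coexistence ending at a critical point. The idea of replacing the zero-pressure condition by equilibrium with the vapor comes from these works.

Here we determine the equilibrium equation of state of the 1D mixture near collapse, without assuming a condensate or the validity of BG theory. The main difficulty is to control the error uniformly in temperature, which is needed to exclude a critical point. The rigorous derivations of BG theory [11] and of classical-field theory [12] on which we build concern confined systems. We need both regimes in infinite volume, with an attractive contact interaction arbitrarily close to collapse.

Section II fixes the model and its scales. Section III gives the equation of state and the phase diagram. Section IV treats high temperatures. Sections V and VI discuss experiments and open questions. The proofs are in Appendices A–D.

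## II. MODEL

We set $\hbar=m=k_B=1$ and label the two species by $\sigma=\pm1$. The intra-species coupling is $g>0$ and the inter-species coupling satisfies $-g<g_{12}\le0$. On a ring of length $L$, the Hamiltonian of Ref. [7] is $H=K+V$, with

$$
K=-\frac12\sum_i\partial_{x_i}^2,\qquad V=\sum_{i<j}(g_-+g_+\sigma_i\sigma_j)\,\delta(x_i-x_j),
\tag{1}
$$

where $g_\pm=(g\pm|g_{12}|)/2$. The distance from collapse is $\varepsilon=g_-/g_+\in(0,1]$.

Both species have chemical potential $\mu$, and $Z=\mathrm{Tr}\,e^{-(H-\mu N)/T}$. The pressure $P=(T/L)\ln Z$ and the density $n=\langle N\rangle/L$ are always evaluated with $L\to\infty$ first. All our estimates hold for both the upper and the lower limit.

The natural scales are

$$
c_*=\frac{g_+}{\varepsilon},\qquad n_*=\frac{c_*^2}{g_+},\qquad \mu_*=\varepsilon c_*^2,\qquad T_*=c_*^2,\qquad P_*=c_*^3 .
\tag{2}
$$

We write $t=T/T_*$ and $u=\mu/\mu_*$. Pressures are measured from that of the ideal mixture at $\mu=0^-$,

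$$
P_{\rm id}=2\,\zeta(3/2)\,T^{3/2}/\sqrt{2\pi}.
$$

One BG branch with squared sound velocity $\rho$ has the dispersion $E_k=\sqrt{k^4/4+\rho k^2}$ and the free energy density

$$
F(\rho,t)=\int\frac{dk}{2\pi}\left[\frac{E_k-k^2/2-\rho}{2}+t\ln\left(1-e^{-E_k/t}\right)\right].
\tag{3}
$$

In particular, $2P_*F(0,t)=-P_{\rm id}$. The product formula for $\sinh(E_k/2t)$, together with $\int\frac{dk}{2\pi}\,k^2/(E_k^2+\nu^2)=(\rho+|\nu|)^{-1/2}$, gives

$$
\partial_\rho^2F=-\frac t4\sum_{j\in\mathbb Z}(\rho+2\pi t|j|)^{-3/2}.
\tag{4}
$$

In terms of the Hurwitz zeta function, therefore,

$$
F(\rho,t)=t\sqrt\rho+2t\sqrt{2\pi t}\;\zeta\!\left(-\tfrac12,\,1+\frac{\rho}{2\pi t}\right).
\tag{5}
$$

The integration constants are correct because both sides equal $-2\rho^{3/2}/3\pi+o(1)$ as $\rho\to\infty$.

## III. LIQUID-VAPOR COEXISTENCE AT ALL TEMPERATURES

Define

$$
f(\rho,t)=\frac{\rho^2}{2}+F(\rho,t)-F(0,t),\qquad p(u,t)=\max_{\rho\ge0}\,[u\rho-f(\rho,t)].
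\tag{6}
$$

The relevant values of $\rho$ and $u$ are of order $\theta=(1+t)^{2/3}$, and those of $p$ are of order $\theta^2$. Our main result is the following.

**Theorem 1.** *For every $\Lambda>0$,*

$$
\lim_{\varepsilon\to0}\ \sup_{t>0}\ \sup_{|u|\le\Lambda\theta}\ \frac1{\theta^2}\left|\frac{P-P_{\rm id}}{P_*}-p(u,t)\right|=0 .
\tag{7}
$$

At large $t$, the subtracted term $P_{\rm id}/P_*\propto t^{3/2}$ is much larger than $\theta^2$. Equation (7) resolves the smaller, interaction-dependent part of the pressure, which decides the phase diagram.

By Eq. (4), $\partial_\rho^2f$ increases from $-\infty$ to $1$. Hence $f/\rho$ has a unique minimum, with value $u_c(t)$ and position $\rho_{\rm liq}(t)>0$. The maximizer $\rho(u,t)$ in Eq. (6) vanishes for $u<u_c$. For $u>u_c$, it is the unique root of $\partial_\rho f=u$ above $\rho_{\rm liq}$.

The condition for the minimum, $\int_0^{\rho_{\rm liq}}\rho\,\partial_\rho^2f\,d\rho=0$, reads

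$$
\frac t2\sum_{j\in\mathbb Z}\int_0^1\frac{x\,dx}{(\rho_{\rm liq}x+2\pi t|j|)^{3/2}}=1 .
\tag{8}
$$

The left side decreases with $\rho_{\rm liq}$. It increases with $t$, because the power $-3/2$ is a Laplace transform of a positive function and $t\sum_je^{-2\pi t|j|\tau}=t\coth(\pi t\tau)$ increases with $t$. Thus $\rho_{\rm liq}$ is strictly increasing. Its limits, and those of $u_c$, are

$$
\begin{aligned}
t\to0:&\quad \rho_{\rm liq}\to\frac{4}{9\pi^2}, &\quad u_c&\to-\frac{2}{9\pi^2},\\
t\to\infty:&\quad \rho_{\rm liq}\simeq t^{2/3}, &\quad u_c&\simeq\tfrac32t^{2/3}.
\end{aligned}
\tag{9}
$$

The first line is the ground-state liquid of Ref. [3]. The second follows from Eq. (8) and

$$
t^{-4/3}f(t^{2/3}\rho,t)=\frac{\rho^2}{2}+\sqrt\rho+O\!\left(t^{-1/6}\rho+t^{-1/2}\rho^2\right),
\tag{10}
$$

which is Taylor's formula for the zeta function in Eq. (5).

**Corollary.** *Fix $\kappa,\Lambda>0$. As $\varepsilon\to0$,*

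$$
n/n_*=\rho(u,t)+o(\theta),
$$

*uniformly for $t>0$, $|u|\le\Lambda\theta$ and $|u-u_c(t)|\ge\kappa\theta$. The limiting density jump satisfies*

$$
\rho_{\rm liq}(t)>\max\left\{\frac4{9\pi^2},\ t^{2/3}\right\}
\tag{11}
$$

*at every temperature, so the coexistence line has no end point.*

To see this, take any sequence with $\varepsilon\to0$ and pass to a subsequence on which $t$ converges in $[0,\infty]$. The scaled pressure is convex in $u/\theta$. By Eqs. (7), (9) and (10), it converges to a function whose only kink is at $\lim u_c/\theta$. Derivatives of convex functions converge locally uniformly away from the kink, which proves the first claim. The bound (11) follows from monotonicity and from the $j=0$ term of Eq. (8).

We can now compare with Ref. [7]. The BG free energy used there is $P_*[\rho^2/2+F(\rho,t)+F(\varepsilon\rho,t)]$, with $\rho=n/n_*$. Theorem 1 shows that it is asymptotically exact for $\rho\ge\rho_{\rm liq}$, and that at lower densities it must be replaced by its convex hull.

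The thermal pressure of each branch is positive. As $\varepsilon\to0$, the uniform BG pressure in units of $P_*$ is therefore at least

$$
\frac{\rho^2}{2}-\frac{\rho^{3/2}}{3\pi}+\frac{\zeta(3/2)}{\sqrt{2\pi}}\,t^{3/2}\ \ge\ -\frac1{96\pi^4}+\frac{\zeta(3/2)}{\sqrt{2\pi}}\,t^{3/2}.
$$

The zero-pressure liquid thus disappears at $T_c\le2.2\times10^{-3}\,T_*$ in this limit. Zero pressure at $t>0$ requires $\rho\,\partial_\rho f-f<0$, which means $\rho<\rho_{\rm liq}$. These states lie inside the coexistence region, and their disappearance leaves no mark on the limiting equilibrium phase diagram.

## IV. HIGH-$T$ THERMODYNAMICS OF THE LIQUID AND THE VAPOR

At high temperature we do not need $\varepsilon$ to be small. For $y=(y_+,y_-)\in\mathbb C^2=\mathbb R^4$, put

$$
\rho=|y_+|^2+|y_-|^2,\qquad s=|y_+|^2-|y_-|^2,\qquad U=\frac{s^2}{2\varepsilon}+\frac{\rho^2}{2}.
$$

Let $\lambda(\varepsilon,v)$ be the lowest eigenvalue of

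$$
\mathcal H=-\frac\varepsilon2\Delta+U-v\rho .
\tag{12}
$$

This is the two-component version of the classical-field transfer operator [13].

**Theorem 2.** *Let $v=ut^{-2/3}$. As $t\to\infty$,*

$$
P=P_{\rm id}-P_*t^{4/3}\,[\lambda(\varepsilon,v)+o(1)],
\tag{13}
$$

*uniformly for $\varepsilon\in(0,1]$ and bounded $v$.*

The eigenvalue is simple and analytic in $v$. By convexity, at fixed $\varepsilon$,

$$
\frac n{n_T}\to\langle\rho\rangle=-\partial_v\lambda,\qquad n_T=n_*t^{2/3}=\left(\frac{g_+T^2}{g_-^2}\right)^{1/3},
$$

where the average is in the ground state of $\mathcal H$. The transition at fixed $\varepsilon$ is thus a smooth crossover whose scaled shape stops changing as $T\to\infty$. The next result describes that shape near collapse.

**Theorem 3.** *Let $\varepsilon\to0$.*

*(a) Uniformly for bounded $v$,*

$$
\lambda(\varepsilon,v)\to\min_{\rho\ge0}\left(\sqrt\rho+\rho^2/2-v\rho\right).
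$$

*Hence the limit of $\langle\rho\rangle$ jumps from $0$ to $1$ at $v=3/2$.*

*(b) The operator $\mathcal H_0=-\Delta/2+s^2/2$ has discrete spectrum. Let $\lambda_0>0$ be its ground-state energy and $\nu_0>0$ the ground-state mean of $\rho$. For every fixed $v<3/2$,*

$$
\varepsilon^{-1/3}\lambda\to\lambda_0,\qquad \varepsilon^{-2/3}\langle\rho\rangle\to\nu_0 .
$$

*(c) For fixed $0<\kappa<1/2$, the interval of $v$ on which $\kappa\le\langle\rho\rangle\le1-\kappa$ has length at most*

$$
\exp\left[-\frac{S-o(1)}{\sqrt\varepsilon}\right],\qquad S=\sqrt3-\ln(2+\sqrt3)\approx0.415 .
\tag{14}
$$

The term $\sqrt\rho$ in (a) is the entropy lost when the spin mode stiffens. It is concave, so the total loss is smallest when the atoms gather in part of the system. The hot liquid is therefore bound by entropy, much as in the models of entropic order of Ref. [14].

In physical units, (b) gives the hot vapor as

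$$
n_{\rm vap}\simeq\nu_0\left(\frac{T^2}{g_+}\right)^{1/3},\qquad P_{\rm vap}-P_{\rm id}\simeq-\lambda_0\,T\,(g_+T)^{1/3}.
\tag{15}
$$

This vapor persists at positive chemical potential, where an ideal Bose gas does not exist. Its density is independent of $g_-$. The potential $s^2$ vanishes along the valley $|y_+|=|y_-|$, and the field is confined only by fluctuations across that valley, as in Simon's $x^2y^2$ model [15]. The vapor-to-liquid density ratio is asymptotically $\nu_0\varepsilon^{2/3}$, independent of temperature.

## V. EXPERIMENTAL CONSIDERATIONS

These results apply to a box or a ring that retains the vapor. They do not determine the lifetime of a droplet released into vacuum, for which the mechanisms of Ref. [7] remain relevant. The temperature must also stay below the transverse excitation energy. In terms of the unit $T_0=g^2/4$ of Ref. [7], our scale is $T_*=4T_0/[\varepsilon(1+\varepsilon)]^2$.

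The clearest signature is that the saturated liquid contracts on heating. Since Eq. (8) is monotonic, a measurement of the liquid density determines $T$, with $T\simeq g_-n^{3/2}/\sqrt{g_+}$ for $T\gg T_*$.

The bound (14) is informative only close to collapse. Its exponent $S/\sqrt\varepsilon$ is about $1.5$ at $|g_{12}|/g=0.85$ and $5.9$ at $|g_{12}|/g=0.99$. These values are indicative, since our theorems are asymptotic and give no numerical error bar at a specified coupling.

## VI. CONCLUSIONS AND OUTLOOKS

We have obtained the equation of state of the 1D mixture near collapse, with an error controlled at all temperatures. The liquid bound by quantum fluctuations evolves continuously into a denser liquid bound by thermal fluctuations. Its coexistence line extends through the zero-pressure instability temperature to $T=\infty$.

The exponential estimate (14) is an upper bound, proved for $t\to\infty$. A matching lower bound and its analog at finite $t$ are left open, as are unequal masses and populations.

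## APPENDIX A: LOCAL ENERGY BOUNDS

Here we show that a small fraction of the kinetic energy controls the attractive interaction. Throughout the appendices, $C$ denotes constants independent of $\varepsilon$ and $L$.

Consider $N$ atoms with fixed $M=\sum_i\sigma_i$ in an interval of length $\ell$ with Neumann ends. Their mean-field energy is

$$
E_\ell(N,M)=\frac{g_+M^2+g_-N^2-gN}{2\ell}.
$$

Write $\psi_\sigma=\ell^{-1/2}a_\sigma+\chi_\sigma$, where $\chi_\sigma$ contains the modes $j\ge1$, of energy $(\pi j/\ell)^2/2$. Let $n_{\sigma j}$ be their occupations and $N_+$ their total. The Poincaré and Sobolev inequalities for functions of zero mean give

$$
N_+\le C\ell^2K,\qquad \chi_\sigma^\dagger(x)\chi_\sigma(x)\le C\ell K .
$$

The interaction is $V=\frac12\sum_{\sigma\sigma'}(g_-+g_+\sigma\sigma')\int\Pi^\dagger\Pi$, where

$$
\Pi=\psi_{\sigma'}\psi_\sigma=\Pi_0+\Pi_1+\Pi_2
$$

and $\Pi_k$ contains $k$ factors $\chi$. Since $\int\Pi_1=0$, we have $V=V_0+V_2+V_3+V_4$ with the same labeling. Here $V_0$ is $E_\ell$ evaluated at the zero-mode occupations. The terms obey

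$$
\begin{aligned}
&|\langle V_0\rangle-E_\ell|\le CgN\langle N_+\rangle/\ell,\\
&\Big\langle\int\Pi_1^\dagger\Pi_1\Big\rangle\le CN\langle N_+\rangle/\ell,\\
&\Big\langle\int\Pi_2^\dagger\Pi_2\Big\rangle\le C\ell\,\Big\langle\int\chi_\sigma^\dagger K\chi_\sigma\Big\rangle\le C\ell\langle N_+K\rangle,\\
&\Big|\Big\langle\int\Pi_0^\dagger\Pi_2\Big\rangle\Big|\le\frac N\ell\sum_j\langle n_{\sigma'j}+1\rangle^{1/2}\langle n_{\sigma j}\rangle^{1/2}\le CN\left(\ell\langle K\rangle+\langle K\rangle^{1/2}\right).
\end{aligned}
\tag{A1}
$$

The last step uses $\sum_jj^{-2}<\infty$. We bound $V_3$ by the Cauchy-Schwarz inequality and the two middle lines. Using $N_+\le N$, we obtain

$$
|\langle V\rangle-E_\ell|\le C_0\,gN\left(\ell\langle K\rangle+\langle K\rangle^{1/2}\right)
\tag{A2}
$$

with an absolute constant $C_0$.

**Lemma.** *Let $A=\max(2C_0,C_0^2/2)$, $\delta>0$ and $\ell\le\delta g_-/(Ag^2)$. For all $N$ and $M$,*

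$$
\delta K+V\ge E_\ell(N,M)-Ag^2N^2/\delta .
\tag{A3}
$$

*Proof.* If $gN\ell\le\delta/A$, Eq. (A2) gives

$$
\langle\delta K+V\rangle\ge E_\ell+\tfrac\delta2\langle K\rangle-C_0gN\langle K\rangle^{1/2}.
$$

Minimizing over $\langle K\rangle$ proves the claim.

For larger $N$ we halve the interval repeatedly, a device familiar from kinetic-energy inequalities [16]. We use induction on the least $k\ge0$ with $gN\ell\le2^k\delta/A$. A Neumann cut at the midpoint lowers the energy and decouples the halves. For occupations $(N_i,M_i)$ of the halves, the induction hypothesis gives the lower bound

$$
\sum_{i=1,2}\left[\frac{g_+M_i^2-gN_i}{\ell}+\left(\frac{g_-}{\ell}-\frac{Ag^2}{\delta}\right)N_i^2\right]\ge E_\ell-\frac{gN}{2\ell}-\frac{Ag^2N^2}{2\delta}.
$$

We used that the coefficient of $N_i^2$ is nonnegative. When $gN\ell>\delta/A$, we have $gN/2\ell<Ag^2N^2/2\delta$, and Eq. (A3) follows. ∎

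By further Neumann cuts, Eq. (A3) can be summed over cells that tile a longer interval or the ring.

## APPENDIX B: PRESSURE AT BOUNDED $t$

Here we prove Eq. (7) for $t$ in a bounded interval. We choose units with $c_*=1$, so that $g_+=\varepsilon$, $g_-=\varepsilon^2$, $\mu=\varepsilon u$ and $T=t$.

The pressure increases with $t$ and $u$, and $P_{\rm id}+p$ is continuous. It therefore suffices to prove convergence at fixed $u$ and fixed $t\ge0$. For the upper bound we may assume $t>0$, again by monotonicity.

**Lower bound.** Write

$$
\frac{\psi_++\psi_-}{\sqrt2}=\sqrt{\rho/\varepsilon}+\phi_d,\qquad \frac{\psi_+-\psi_-}{\sqrt2}=\phi_s .
$$

For fixed $\rho\ge0$ and $\eta>0$, take as trial state the Gibbs state (the ground state if $t=0$) of

$$
K+\frac\rho2\int:\!(\phi_s+\phi_s^\dagger)^2\!:+\,\eta\int(\phi_d^\dagger\phi_d+\phi_s^\dagger\phi_s).
$$

Its normal-ordered local moments of $\phi_d$ and $\phi_s$ are finite and independent of $\varepsilon$, and its odd moments vanish. Hence

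$$
\frac{\langle V-\mu N\rangle}{L}=\frac{\rho^2}{2}-u\rho+\frac\rho2\langle:\!(\phi_s+\phi_s^\dagger)^2\!:\rangle+O(\varepsilon).
$$

The free energy density of the trial Hamiltonian tends to $F(\rho,t)+F(0,t)$ as $\eta\to0$, and its last term is nonnegative. The Gibbs variational principle, with $\varepsilon\to0$ and then $\eta\to0$, gives

$$
\liminf P\ge P_{\rm id}+u\rho-f(\rho,t).
$$

We then maximize over $\rho$.

**Upper bound.** Cut the ring into Neumann boxes of equal length $\ell\in[\ln^2\varepsilon,\,2\ln^2\varepsilon]$. Then $(t/L)\ln Z\le(t/\ell)\ln Z_\ell$, where $Z_\ell$ is the partition function of one box.

In a sector $(N,M)$ of the box, put $\rho=\varepsilon N/\ell$. Apply the lemma with $\delta=1/2$ to cells of length between $1/(64A)$ and $1/(32A)$. Summing over the cells gives

$$
H-\mu N\ge\frac K2+\frac{\varepsilon M^2}{2\ell}+\ell\left(\frac{\rho^2}{4}-C\rho\right).
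\tag{B1}
$$

In each sector, $\mathrm{Tr}\,e^{-K/4t}\le e^{C\ell}$. The sectors with $\rho>D$ or $\varepsilon M^2>D\ell^2$ therefore contribute at most $C\varepsilon^{-2}e^{(C-D/2t)\ell}$ to $Z_\ell$. For a large constant $D$ this is less than one, which is negligible because $P_{\rm id}+p\ge0$.

There are $O(\ell^2/\varepsilon^2)$ remaining sectors. The logarithm of this number is $o(\ell)$, so it suffices to bound each of them uniformly. Below, $\lesssim$ denotes a bound up to a constant times a power of $\ell$. In these sectors, $N\lesssim\varepsilon^{-1}$ and $|M|\lesssim\varepsilon^{-1/2}$.

Following Ref. [11], we identify a sector with a subspace of the Fock space of the modes $j\ge1$, and we localize $N_+$. Let $R=\varepsilon^{-1/2}$. Choose smooth functions $J_{1,2}$ of $N_+/R$ with $J_1^2+J_2^2=1$, supported in $N_+\le R$ and $N_+\ge R/2$, respectively.

The interaction changes $N_+$ by at most two. The double-commutator formula and Eq. (A2) therefore give

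$$
\pm\Big(H-\sum_iJ_iHJ_i\Big)\lesssim R^{-2}(K+1).
$$

By the min-max principle, the sector trace is bounded by the sum of the traces of the two localized operators, with this error included. On the range of $J_2$ we have $K\ge\pi^2R/4\ell^2$, so Eq. (B1) makes that trace negligible.

On the range of $J_1$, Eq. (A1) gives

$$
\pm V_4\lesssim\varepsilon RK,\qquad \pm V_3\lesssim\varepsilon\sqrt{NR}\,K .
$$

Also $V_0\ge\ell\rho^2/2-C$. In $V_2$, each product of two zero-mode operators acts as a function of the occupations, equal to $N/2+O(|M|+R)$. By the estimates in Eq. (A1), replacing it by $N/2$ and dropping the $g_-$ part of $V_2$ costs $\lesssim\varepsilon^{1/2}(K+1)$. The localized Hamiltonian is therefore at least

$$
\frac{\ell\rho^2}{2}-C+(1-\eta)K+\frac\rho2\int:\!(\chi_s+\chi_s^\dagger)^2\!:\,,
$$

where $\chi_s=(\chi_+-\chi_-)/\sqrt2$ and now $\eta\lesssim\varepsilon^{1/4}$.

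The quadratic part can be diagonalized mode by mode. The free energy of a mode increases with $j$, so the sum over $j\ge1$ is at least the corresponding integral,

$$
\ell\,(1-\eta)^{-1/2}\,[F(\rho,t)+F(0,t)].
$$

Each remaining sector thus has grand potential at least $\ell\,[f(\rho,t)-u\rho-P_{\rm id}-o(1)]$. This proves $\limsup P\le P_{\rm id}+p$. ∎

## APPENDIX C: CLASSICAL-FIELD LIMIT

Here we prove Theorem 2. Put $\gamma=t^{-1/6}$ and choose units with $c_*t^{1/3}=1$. Then

$$
T=\gamma^{-2},\quad g_+=\varepsilon\gamma^2,\quad g_-=\varepsilon^2\gamma^2,\quad \mu=\varepsilon v,\quad n_T=\frac1{\varepsilon\gamma^2}.
$$

Constants may depend on the bound on $|v|$, but not on $\gamma$.

A Gaussian trial function of width $\varepsilon^{1/3}$ gives $\lambda\le C$. Since $U-v\rho\ge U/2-v^2$, we also have $\lambda\ge-C$ and $\langle U\rangle\le C$ in the ground state. In particular, $\lambda$ is uniformly Lipschitz in $v$.

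### 1. Reference fields

For $\delta=0$ or $\delta=\gamma^2$, let $Z_\delta$ be the partition function of $(1-\delta)K+\varepsilon N$, and put $\omega=(1-\delta)k^2/2+\varepsilon$. The associated Gibbs state is a Gaussian average $\mathbb E$ of coherent states $|\sqrt{n_T}\,z\rangle$ [17]. Each component of the field $z$ has Fourier covariance

$$
C_z=\frac{\varepsilon\gamma^2}{e^{\gamma^2\omega}-1}.
$$

Add an independent Gaussian field $\xi$ so that $y=z+\xi$ has covariance $C_y=\varepsilon/\omega$. This is possible because $0\le C_y-C_z\le\min(\varepsilon\gamma^2/2,\ \varepsilon/\omega)$. It follows that

$$
\mathbb E|\xi(x)|^2\le C\varepsilon\gamma,\qquad \mathbb E|z(x)-z(x')|^2\le C\varepsilon|x-x'| .
\tag{C1}
$$

Integrating the ideal-gas density over the chemical potential gives

$$
\frac{\ln Z_\delta}{L}\to(1-\delta)^{-1/2}\left[\frac{P_{\rm id}}{T}-2\sqrt{2\varepsilon}+O(\gamma)\right],
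\tag{C2}
$$

where $P_{\rm id}/T=O(1/\gamma)$. For a continuous potential $\Phi$ growing at least quadratically, the Feynman-Kac formula gives

$$
\frac1L\ln\mathbb E\,e^{-\int[\Phi(y)-|y|^2]}\to2\sqrt{\frac{2\varepsilon}{1-\delta}}-\inf\operatorname{spec}\left[-\frac{\varepsilon\Delta}{2(1-\delta)}+\Phi\right].
\tag{C3}
$$

The square-root terms cancel when Eqs. (C2) and (C3) are added.

### 2. Lower bound on the pressure

Take $\delta=0$ and $W[z]=\int[U-(v+1)\rho](z(x))\,dx$. This is the coherent-state expectation of $[V-(\mu+\varepsilon)N]/T$.

As in Ref. [12], we use the trial state obtained by reweighting the Gaussian average with $e^{-W[z]}$. Relative entropy cannot increase when probability measures are mapped to mixtures of coherent states [18]. The variational principle therefore gives $Z/Z_0\ge\mathbb E\,e^{-W[z]}$. By Jensen's inequality,

$$
\ln(Z/Z_0)\ge\ln\mathbb E\,e^{-W[y]}-\langle W[z]-W[y]\rangle_W ,
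\tag{C4}
$$

where $\langle\cdot\rangle_W$ is the joint Gaussian average reweighted with $e^{-W[y]}$. For large $L$ we have $\langle U(y(x))\rangle_W\le C$.

To bound the last term in Eq. (C4), write $\xi=By+\xi_0$. Here $\xi_0$ is Gaussian, independent of $y$, and has covariance at most that of $\xi$. The Fourier multiplier $B=1-C_z/C_y$ satisfies

$$
0\le B(0)\le\varepsilon\gamma^2/2,\qquad 0\le B(k)-B(0)\le\min(1,\gamma^2k^2).
$$

Each real component of $[(B-B(0))y](x)$ thus has the form $\int h\cdot y'$ with $\|h\|_2^2\le C\gamma$.

We now use Gaussian domination [19]: for the weight $\exp[-\int(|y'|^2/2\varepsilon+\Phi(y))]$ on a ring,

$$
\Big\langle e^{\int h\cdot y'}\Big\rangle\le e^{\varepsilon\|h\|_2^2/2}.
$$

In 1D this is Hölder's inequality for the trace of a product of transfer operators, because the shift $y'\to y'-\varepsilon h$ inserts only unitary translations.

Combining the three parts of $\xi$, we get $\langle|\xi|^4\rangle_W\le C(\varepsilon\gamma)^2$. The changes in $s$ and $\rho$ between $y$ and $z$ are at most $2|y||\xi|+|\xi|^2$, so their mean squares are at most $C\varepsilon\gamma$. Since $\langle s^2\rangle_W\le C\varepsilon$ and $\langle\rho^2\rangle_W\le C$, the last term in Eq. (C4) is $O(\gamma^{1/2}L)$. Hence

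$$
(P-P_{\rm id})/T\ge-\lambda(\varepsilon,v)-C\gamma^{1/2}.
\tag{C5}
$$

### 3. Upper bound on the pressure

Take $\delta=\gamma^2$ and tile the ring with cells $c$ of length $b\in[\gamma,2\gamma]$. The lemma applies for small $\gamma$, because $\delta g_-/(Ag^2)\ge1/(4A)$.

For a large constant $R$, define

$$
U_R=\min(U,\ R+\sqrt R\,\rho),\qquad G=(1-C\gamma)U_R-(v+1+\gamma)\rho .
$$

We regard these as functions of the two densities $\rho_\pm$. Where $U_R=U$, one has $\rho\le3\sqrt R$ and $U\le4R$. Thus $G$ has a Lipschitz constant $Y=C_R\,\varepsilon^{-1/2}$. The lemma gives

$$
\frac{H-\mu N}{T}\ge\frac{(1-\delta)K+\varepsilon N}{T}+\sum_cb\,G\!\left(\frac{N_{+,c}}{n_Tb},\frac{N_{-,c}}{n_Tb}\right),
$$

where $N_{\sigma,c}$ counts the atoms of species $\sigma$ in cell $c$.

The Golden-Thompson inequality, $\mathrm{Tr}\,e^{-H_1-H_2}\le\mathrm{Tr}\,e^{-H_1}e^{-H_2}$ [20], bounds $Z/Z_\delta$ by the ideal-gas average of $\exp(-\sum_cbG)$. Given $z$, the cell occupations are independent Poisson variables with means $I_{\sigma,c}=n_T\int_c|z_\sigma|^2$.

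*Removing the Poisson noise.* Replacing $N_{\sigma,c}$ by $I_{\sigma,c}$ changes the exponent by at most $\alpha|N_{\sigma,c}-I_{\sigma,c}|$, where $\alpha=Y/n_T$. Take $q=\gamma^{-3/2}$, so that $q\alpha\le1$ for small $\gamma$. Jensen's inequality and the Poisson generating function give, conditionally on $z$,

$$
\ln\mathbb E\,e^{\alpha|N_{\sigma,c}-I_{\sigma,c}|}\le\frac{\ln2}{q}+q\alpha^2I_{\sigma,c}\le C_R\gamma^{1/2}\int_c(1+|z|^2).
$$

*Removing the cell averages.* For $x,x'\in c$, put $d=z(x')-y(x)$. Then

$$
Y\sum_\sigma\Big||z_\sigma(x')|^2-|y_\sigma(x)|^2\Big|\le\gamma^{1/2}|y(x)|^2+\frac{C_R}{\varepsilon\gamma^{1/2}}|d|^2 .
$$

Average over $x'$ and integrate over $x$. With $Q=\sum_cb^{-1}\iint_{c\times c}|d|^2$ and $\int|z|^2\le2\int|y|^2+2Q$, we arrive at

$$
\frac Z{Z_\delta}\le\mathbb E\exp\left\{-\int\left[G(y)-C_R\gamma^{1/2}(1+|y|^2)\right]+\frac{C_RQ}{\varepsilon\gamma^{1/2}}\right\}.
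\tag{C6}
$$

Equation (C1) gives $\mathbb EQ\le C\varepsilon\gamma L$. Moreover, $Q\le2\int|\xi|^2+2b^2\int|z'|^2$. As a quadratic form in independent standard normal variables, $Q$ therefore has eigenvalues at most $C\varepsilon\gamma^2$. It follows that $\ln\mathbb E\,e^{aQ}\le2a\,\mathbb EQ$ whenever $a\varepsilon\gamma^2$ is positive and sufficiently small.

Apply Hölder's inequality to Eq. (C6) with exponents $1/(1-\gamma)$ and $1/\gamma$. The factor containing $Q$ is at most $e^{C_R\gamma^{1/2}L}$. The other factor is evaluated by Eq. (C3), which yields

$$
(P-P_{\rm id})/T\le-\lambda_R(\varepsilon,\,v+C_R\gamma^{1/2})+C_R\gamma^{1/2}.
\tag{C7}
$$

Here $\lambda_R$ is the lowest eigenvalue of the operator (12) with $U_R$ in place of $U$.

*Removing the cutoff.* Localize with smooth functions of $U/R$ supported in $U\le R$ and $U\ge R/2$. In the first region, $U_R=U$. In the second, $U_R-v\rho\ge R/4>\lambda$ for large $R$. Since $\varepsilon|\nabla U|^2\le16\rho U$, the localization error is $O(R^{-1/2})$. Thus $\lambda_R\ge\lambda-CR^{-1/2}$, uniformly in $\varepsilon$.

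Letting $\gamma\to0$ and then $R\to\infty$ in Eq. (C7) matches Eq. (C5) and proves Theorem 2. ∎

## APPENDIX D: THE TRANSFER OPERATOR NEAR COLLAPSE

Here we prove Theorem 3 and complete the proof of Theorem 1.

For a real vector field $X$, expanding $\|(\nabla+X/\varepsilon)\Psi\|^2\ge0$ gives

$$
-\frac\varepsilon2\Delta\ge\frac12\operatorname{div}X-\frac{|X|^2}{2\varepsilon}.
$$

Choose $X=s\nabla s/(2\sqrt{\rho+\eta})$ with $\eta=\varepsilon^{2/3}$. Using $\Delta s=0$, $|\nabla s|^2=4\rho$ and $\nabla s\cdot\nabla\rho=4s$, we find

$$
-\frac\varepsilon2\Delta+\frac{s^2}{2\varepsilon}\ge\frac{\rho}{\sqrt{\rho+\eta}}+\frac{s^2}{2(\rho+\eta)}\left[\frac\eta\varepsilon-\frac1{\sqrt{\rho+\eta}}\right]\ge\sqrt\rho-\varepsilon^{1/3}.
\tag{D1}
$$

This is a sharp version, for our potential, of the zero-point bound of Ref. [15]. We also use the ground-state identity

$$
\langle J\Psi,(\mathcal H-\lambda)J\Psi\rangle=\frac\varepsilon2\langle|\nabla J|^2\rangle ,
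\tag{D2}
$$

where $\Psi$ is the ground state and $J$ is a real function.

**Part (a).** The lower bound follows from Eq. (D1). For the upper bound, use coordinates $y_{d,s}=(y_+\pm y_-)/\sqrt2$, in which $s=2\operatorname{Re}(\bar y_dy_s)$. Take a Gaussian centered at $y_d=\sqrt\rho>0$, $y_s=0$. Give it variance $\varepsilon/(4\sqrt\rho)$ along $\operatorname{Re}y_s$ and variance $\varepsilon^{2/3}$ in the other three directions. Its energy is $\sqrt\rho+\rho^2/2-v\rho+O(\varepsilon^{1/3})$. Taking the infimum over $\rho$ proves convergence, which is locally uniform because $\lambda$ is concave in $v$.

**Part (b).** Rescaling $y\to\varepsilon^{1/3}y$ turns $\varepsilon^{-1/3}\mathcal H$ into

$$
\mathcal H_0+\varepsilon\rho^2/2-\varepsilon^{1/3}v\rho .
$$

Equation (D1) at $\varepsilon=1$ gives $\mathcal H_0\ge\sqrt\rho-1$. Together with $\mathcal H_0\ge-\Delta/2$, this shows that its resolvent is compact. Its ground state is unique by positivity.

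For $v<3/2$, the perturbation is at least $-a\sqrt\rho$, where $a=[2\max(v,0)/3]^{3/2}<1$. The rescaled identity (D2) with $J=\rho$ then gives

$$
(1-a)\langle\rho^{5/2}\rangle\le C\langle\rho^2\rangle+2\langle\rho\rangle .
$$

Hence $\langle\rho^{5/2}\rangle$ is bounded, and the mean of the perturbation tends to zero. Compactly supported trial functions give $\limsup\varepsilon^{-1/3}\lambda\le\lambda_0$. The rescaled ground states therefore form a minimizing sequence for $\mathcal H_0$ and converge to its ground state. The moment bound gives convergence of $\langle\rho\rangle$.

**Part (c).** By (a) and the monotonicity of $\langle\rho\rangle$ in $v$, the interval in question shrinks to $v=3/2$, and $\lambda\to0$ on it. With $r=|y|$, Eq. (D1) gives on this interval

$$
\mathcal H-\lambda\ge w(r)-o(1)(1+r^2),\qquad w(r)=\tfrac12\,r(r+2)(1-r)^2 .
\tag{D3}
$$

Thus $\langle w\rangle\to0$, and the ground state concentrates at $r=0$ and $r=1$. The action of the barrier between these points is

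$$
\int_0^1\sqrt{2w}\,dr=\sqrt3-\ln(2+\sqrt3)=S .
$$

We bound the weight inside the barrier by Agmon's method [21]. For $r\le1$, let $d(r)$ be the smaller of $\int_0^r\sqrt{2w}$ and $\int_r^1\sqrt{2w}$. Put $d=0$ for $r>1$. For fixed small $a>0$, insert $J=e^{(1-a)d/\sqrt\varepsilon}$ in Eqs. (D2) and (D3) to obtain

$$
\big\langle J^2\,[aw-o(1)]\,\mathbf 1_{r<1}\big\rangle\le o(1).
$$

On $\{d\ge a\}$, $w$ is bounded away from zero. Elsewhere, $J^2\le e^{2a/\sqrt\varepsilon}$. Hence $\langle J^2\mathbf 1_{d\ge a}\rangle\le e^{2a/\sqrt\varepsilon}$ for small $\varepsilon$. The shell $\{d\ge S/2-a\}$ therefore has probability at most $e^{-(S-5a)/\sqrt\varepsilon}$.

Now let $J_1(r)$ rise linearly from $0$ to $1$ across this shell. By concentration, its covariance with $\rho$ is

$$
\operatorname{Cov}(\rho,J_1)=\langle\rho\rangle(1-\langle\rho\rangle)+o(1)\ge\kappa(1-\kappa)-o(1).
$$

Second-order perturbation theory gives the exact derivative

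$$
\partial_v\langle\rho\rangle=2\langle\tilde\rho\,\Psi,(\mathcal H-\lambda)^{-1}\tilde\rho\,\Psi\rangle,\qquad \tilde\rho=\rho-\langle\rho\rangle .
$$

The Cauchy-Schwarz inequality and Eq. (D2) imply, for small $\varepsilon$,

$$
\partial_v\langle\rho\rangle\ge\frac{4\operatorname{Cov}(\rho,J_1)^2}{\varepsilon\langle|\nabla J_1|^2\rangle}\ge e^{(S-5a)/\sqrt\varepsilon}.
$$

The density changes by less than one across the interval, and $a$ is arbitrary. This proves Eq. (14). ∎

**Completion of Theorem 1.** Fix a tolerance. By Theorem 2 and Eq. (10), there is a $t_1$, independent of $\varepsilon$, such that two approximations hold within that tolerance for all $t\ge t_1$:

$$
\frac{P-P_{\rm id}}{P_*t^{4/3}}\approx-\lambda(\varepsilon,v),\qquad \frac{p(u,t)}{t^{4/3}}\approx-\min_{\rho\ge0}\left(\sqrt\rho+\frac{\rho^2}2-v\rho\right).
$$

By Theorem 3(a), the right sides agree within the same tolerance for small $\varepsilon$. Appendix B covers $t\le t_1$. This proves Eq. (7). ∎
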